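\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sot}{{\sf S}^1_2}
\newcommand{\EA}{{\sf EA}}
\newcommand{\con}{{\sf con}}
\newcommand{\sh}{{\sf sh}}
\newcommand{\red}{{\sf red}}
\newcommand{\tow}{{\sf tow}}
\newcommand{\loc}{\rhd_{\sf loc}}
\newcommand{\nrhd}{\ntriangleright}
\newcommand{\mc}{\mathcal}
\newcommand{\ee}{\mathfrak e}

\title{Sequential Theories beyond Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question whether every sequential theory is mutually interpretable with an extension of $\sot$ in the language of arithmetic. The answer is no, and counterexamples occur in every non-trivial interval of recursively enumerable sequential degrees. For theories that interpret Elementary Arithmetic, we show that linear order is the only obstruction. Elementary Arithmetic is the exact threshold for this. Finally, we show that the counterexample conjectured by Visser, a finitely axiomatized sequential theory plus its Tarski biconditionals, never is one.
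\end{abstract}

\maketitle

\section{Introduction: is arithmetic enough?}

Call a theory \emph{arithmetical} if it extends $\sot$ in the language of $\sot$, and \emph{arithmetizable} if it is mutually interpretable with an arithmetical theory. The familiar sequential theories are arithmetizable. A reflexive one, like {\sf ZF}, is mutually interpretable with $\sot$ plus all its restricted consistency statements. For a finitely axiomatized one, like {\sf GB}, a single such statement suffices. These facts underlie the Orey--H\'ajek and Friedman characterizations of interpretability. In his paper on Enayat theories \cite[Section 3.5]{enayat}, Albert Visser records the general case as a well known open problem.
\begin{quote}
Is every sequential theory arithmetizable?
\end{quote}
He also proposes a counterexample. Let $\mathfrak T(A)$ be $A$ plus the sentential Tarski biconditionals for the language of $A$. His Conjecture c2 says that $\mathfrak T(A)$ is not arithmetizable when $A$ is consistent, finitely axiomatized and sequential.

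We settle both the problem and the conjecture. All our theories are recursively enumerable. A theory is \emph{ordered} if some formula provably defines a linear order of its domain. Thus, every extension of $\sot$ or ${\sf PA}^-$ is ordered, with or without new predicates. We write $U\prec W$ if $W$ interprets $U$, but not conversely.

\begin{theorem}\label{main}
Suppose $U\prec W$ are sequential. Then there are sequential $U'$ and $C$ with $U\lhd U'\prec C\lhd W$, such that $U'$ and $C$ interpret the same ordered theories. If $U$ locally interprets $W$, we can take $U'=U$.
\end{theorem}

It follows that no $D$ with $U'\prec D\lhd C$ is mutually interpretable with an ordered theory, for such a $D$ would be interpretable in $U'$. In particular, $C$ is not arithmetizable. So there are counterexamples that are locally interpretable in {\sf Q}, counterexamples between {\sf PA} and ${\sf ACA}_0$, and so on. We also obtain a converse to the Orey--H\'ajek characterization.

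\begin{theorem}\label{reflexive}
A sequential theory $U$ is reflexive iff every sequential theory that interprets the same arithmetical theories as $U$ is mutually interpretable with $U$.
\end{theorem}

Is the lack of an order the only thing that can go wrong? The answer depends on Elementary Arithmetic, $\EA$.

\begin{theorem}\label{threshold}
\begin{enumerate}[a.]
\item A sequential theory that interprets $\EA$ is arithmetizable iff it is mutually interpretable with an ordered theory.
\item If $U$ is ordered and sequential and does not interpret $\EA$, then some ordered sequential theory that interprets $U$ is not arithmetizable.
\end{enumerate}
\end{theorem}

For example, every extension of $\EA$ with new predicates is arithmetizable, whether or not it has induction for these predicates. The theorem also characterizes $\EA$ without mention of exponentiation: its degree is the least arithmetical degree above which all ordered sequential theories are arithmetizable.

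Finally, Visser's conjecture fails in every instance.

\begin{theorem}\label{tarski}
If $A$ is consistent, finitely axiomatized and sequential, then $\mathfrak T(A)$ is arithmetizable.
\end{theorem}

\noindent
Enayat's original question, whether $A$ interprets $\mathfrak T(A)$, is not treated here.

The closest earlier results on the degrees are Visser's. The local degree of a consistent, finitely axiomatized, sequential theory contains at least three global degrees \cite{small}, and a least global degree in a local sequential degree contains a finitely axiomatized theory \cite{sivs}. Our proofs owe the following to earlier work.
\begin{itemize}
\item Section~\ref{hiding} hides information behind quantifier alternations, an idea of Marker \cite{marker}. We combine it with Fra\"{\i}ss\'e amalgamation over a model of $\sot$ and with a symmetry argument in the style of Fraenkel and Mostowski.
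\item Section~\ref{order} builds an Ehrenfeucht--Mostowski model, with indiscernibles indexed by an ordered structure, as in \cite{ah}. Orders can be recovered from Gaifman's models of {\sf PA} by infinitary formulas; see \cite{gaifman,mr}. We need a first-order formula, and the whole construction has to be an interpretation. For other codings of structures in models of fragments of arithmetic, see \cite{elv,gkl}.
\item Section~\ref{why} uses the colour reduction of Cole and Vishkin \cite{cv}.
\end{itemize}

\section{Basics}

\subsection{Theories and interpretations}
Theories are first-order, of finite signature, and recursively enumerable. Allowing more complex arithmetical or ordered theories would not affect our counterexamples: a theory that interprets $U$ has a recursively enumerable subtheory that does so.

Interpretations may be relativized and more-dimensional, and may translate identity by a congruence. We count the axioms of identity, non-emptiness and functionality among the axioms of a theory. The reader may either allow or forbid parameters. We carry them along where they matter, and no construction introduces parameters where there were none.
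\begin{itemize}
\item $U\rhd V$ and $V\lhd U$ mean that $U$ interprets $V$. We use $\bowtie$ for mutual and $\loc$ for local interpretability.
\item $U\sqcap V$ has the axioms $p\to\varphi$ and $\neg p\to\psi$, where $p$ is a new $0$-ary predicate, $\varphi$ is an axiom of $U$ and $\psi$ is an axiom of $V$. It is the infimum of $U$ and $V$: both interpret it, and it interprets whatever both interpret.
\item $\exp^k$ is the $k$-fold iterate of $x\mapsto 2^x$, and $\tow(k):=\exp^k(1)$. The binary length of $x$ is $|x|$, and $\|x\|$ is the length of $|x|$. We put $[n]:=\{0,\dots,n-1\}$.
\item $\EA$ is $\sot$ plus the totality of exponentiation. Both theories are finitely axiomatized.
\end{itemize}

\subsection{Sequentiality and cuts}
A theory is \emph{sequential} if it defines, on its whole domain, a relation $\in$ that satisfies Adjunctive Set Theory {\sf AS}: there is an empty set, and one can adjoin any object to any set. The more-dimensional notion of \cite{enayat} gives the same degrees, as one sees by passing to tuples. Arithmetical theories are sequential, and sequential theories interpret $\sot$ one-dimensionally. The operation $\sqcap$ preserves being sequential and being ordered.

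A \emph{cut} of a model of $\sot$ is a non-empty initial segment closed under the arithmetical operations, including $\#$. We write $\con_k(U)$ for the $\Pi_1$-sentence saying that there is no $k$-proof of a contradiction from $U$. A $k$-proof uses axioms with codes at most $k$ and formulas with at most $k$ quantifier alternations. We put $\mho(U):=\sot+\{\con_k(U)\mid k\in\omega\}$, and $U$ is \emph{reflexive} if $U\rhd\mho(U)$.

We use the following known facts.
\begin{enumerate}[F1.]
\item A definable class that contains $0$ and is closed under successor can be shortened to a definable cut. Cuts satisfy $\sot$ and inherit $\Pi_1$-sentences. See \cite{hp}.
\item In a sequential theory, any two interpretations of $\sot$ have definably isomorphic cuts. The defining formulas depend only on the translations. See \cite{pudlak}.
\item We have $\mho(U)\rhd U$. If $U$ is sequential, then $U\loc\mho(U)$. If $U$ is reflexive and $U\loc V$, then $U\rhd V$. See \cite{iel} and \cite[Section 2]{enayat}.
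\item Let $A$ be finitely axiomatized and sequential and let $N:A\rhd\sot$. For all sufficiently large $k$, we have $A\bowtie(\sot+\con_k(A))$ and $A\rhd(A+\neg\,\con^N_k(A))$. For the first claim, see \cite{iel}. The second is the restricted form of Feferman's Theorem; see \cite{feferman} and \cite[Section 3.1]{self}.
\end{enumerate}

\begin{lemma}\label{gap}
Let $A$ be finitely axiomatized and arithmetical, and let $I_0$ be an $A$-definable cut. There are $k$ and an $A$-definable cut $I$ such that $A$ interprets the theory $A'$ that adds to $A$: `there is a $k$-proof of a contradiction from $A$, and the least length $\ee$ of such a proof is in $I_0\setminus I$'.
\end{lemma}

\begin{proof}
By F4, we can choose $k$ with $A\rhd(A+\neg\,\con_k^{I_0}(A))$. The least length exists by length minimization in $\sot$. By F1--F3, the theory $A$ proves $\con_k(A)$ on some cut $I'$. Let $I$ be a cut with $2^x\in I'$ for all $x\in I$.
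\end{proof}

\section{Hiding cuts}\label{hiding}

We extend a sequential theory with infinitely many cuts, in such a way that any interpretation of an ordered theory can exploit only finitely many of them.

\subsection{The theories}
Fix a sequential $U$ and a one-dimensional $N:U\rhd\sot$. Numbers will be $N$-numbers. The theory $U^\sharp$ consists of $U$, relativized to a new predicate, and of {\sf AS} for a new relation $\in^\ast$ on the whole domain. Its signature also contains a unary {\sf R} and binary {\sf ht}, {\sf lab} and {\sf edge}, for which there are no axioms. For $e\in\omega$, we define:
\begin{align*}
\red_0(v)&:={\sf R}(v),\\
\red_{e+1}(v)&:={\sf ht}(v,\underline{e+1})\wedge\neg\,\exists w\,({\sf edge}(v,w)\wedge\red_e(w)),\\
\chi_e(x)&:=x\in\delta_N\wedge\exists v\,(\red_e(v)\wedge{\sf lab}(v,x+1)).
\end{align*}
Let $P=(P_e)_{e\in\omega}$ be a uniformly recursively enumerable sequence of sets of \emph{true} arithmetical sentences. We write $[J:P_e]$ for the axiom `$J$ is a cut of $N$' together with the relativizations to $J$ of the members of $P_e$. Using new predicates $J_e$, we put:
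\[
U[P]:=U^\sharp+\bigcup_{e\in\omega}[\chi_e:P_e],\qquad
U_n[P]:=U+\bigcup_{e<n}[J_e:P_e].
\]
The theory $U[P]$ is sequential and interprets $U$ and each $\sot+P_e$.

\begin{theorem}\label{hide}
If $V$ is ordered and $U[P]\rhd V$, then $U_n[P]\rhd V$, for some $n$.
\end{theorem}

\noindent
The proof occupies the rest of this section.

\subsection{The models}
Let $\mc M$ be a countable model of $U$ with domain $M$ and numbers $\mc N$. For each $e\in\omega$, let $X_e$ be a cut of $\mc N$ that satisfies $P_e$. These cuts need not be definable. We put $\mc M_n:=(\mc M,X_0,\dots,X_{n-1})$.

We code sequences and tables in $\mc N$ efficiently, and so that a code is determined by its contents. All operations on codes below are p-time, so they are available in $\mc N$.

A \emph{diagram} is an $\mc N$-coded directed graph on a set $[d]$, with coded tables that give each vertex a \emph{height} and a \emph{label} in $\mc N$ and that declare some vertices \emph{red}. We demand the following.
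\begin{enumerate}[D1.]
\item Each edge goes from a vertex of some height $h+1$ to a vertex of height $h$.
\item No edge joins two red vertices.
\item If a red vertex has standard height $e$ and label $x+1$, then $x\in X_e$.
\end{enumerate}
Two diagrams that extend a diagram $F$ can be amalgamated: take their disjoint union over $F$ and add no edges. There are only countably many diagrams. So we can build, externally, a chain of diagrams $\emptyset=F_0\subseteq F_1\subseteq\dots$ that is \emph{rich}: every diagram that extends some $F_i$ has an $\mc N$-coded embedding over $F_i$ into some $F_j$. Here extensions append new vertices, and embeddings preserve all data, including the absence of edges.

A \emph{word} is an $\mc N$-coded sequence of vertices of some $F_i$. We identify vertices with words of length one. The structure $\mc H$ has two sorts: $\mc M$ and the words. It has relations for `$s$ has length $i$' and `$t$ is the segment of $s$ from $i$ to $j$'. It also has the relations {\sf ht}, {\sf lab} and {\sf edge} for heights, labels and edges, and the set {\sf R} of red vertices \emph{of height $0$}. Any $\mc H$ obtained in this way will be called a \emph{hiding model}.

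\begin{lemma}\label{model}
A fixed parameter-free translation defines a model of $U[P]$ in every hiding model.
\end{lemma}

\begin{proof}
We first show by induction that $\red_e$ defines the red vertices of height $e$. Let $v$ have height $e+1$. If $v$ is red, it has no edge to a red vertex. If $v$ is not red, we may append a red vertex of height $e$ and label $0$, with an edge from $v$. By richness, such a vertex exists in $\mc H$. This completes the induction.

It follows that $\chi_e$ defines $X_e$. One inclusion is D3. For the other, given $x\in X_e$, append an isolated red vertex of height $e$ and label $x+1$.

Our model consists of all pairs $(m,s)$, where $m\in M$ and $s$ is a word. We copy $\mc M$ to the pairs with empty $s$, and we let each pair $(m,v)$ act as the vertex $v$. It remains to define $\in^\ast$. Call $(m,s)$ \emph{proper} if $i\leq j\leq{\sf length}(s)$ whenever $m$ contains a Kuratowski triple $\langle m',i,j\rangle$ with numbers $i,j$. We put $(m',s')\in^\ast(m,s)$ iff $(m,s)$ is proper and $m$ contains a triple $\langle m',i,j\rangle$ such that $s'$ is the segment of $s$ from $i$ to $j$.

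An empty set with the empty word is proper and $\in^\ast$-empty. Improper pairs are also empty, so we only need adjunction to proper pairs. To adjoin $(m',s')$ to a proper $(m,s)$, append $s'$ to $s$ and adjoin the corresponding triple to $m$.
\end{proof}

\subsection{Shapes}
Let $\vec s$ be a tuple of words and let $n\in\omega$. The number $\sh_n(\vec s\,)\in\mc N$ records the lengths of the words and the following data about the positions in their concatenation:
\begin{itemize}
\item which pairs of positions carry the same vertex, and which carry an edge;
\item the height and the label at each position;
\item which positions carry a red vertex of height less than $n$.
\end{itemize}
The function $\sh_n$ is definable in $\mc H$, using $\red_0,\dots,\red_{n-1}$.

An \emph{$n$-shape} is such a record for a tuple of coded sequences in an arbitrary diagram. By richness, every $n$-shape is realized in $\mc H$. Removing the red colour at heights $\geq n$ preserves D1--D3. So, to recognize an $n$-shape, we need D3 only for $e<n$. Hence the $n$-shapes are definable in $\mc M_n$, by a formula that does not depend on the model.

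\begin{lemma}\label{reduction}
For each formula $\varphi(\vec x,\vec s\,)$ and all sufficiently large $n$, there is a formula $\varphi^\ast$ such that, in every hiding model,
\[
\mc H\models\varphi(\vec m,\vec s\,)\quad\text{iff}\quad\mc M_n\models\varphi^\ast(\vec m,\sh_n(\vec s\,)).
\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$. If $n$ works, then so does any larger number. Atomic formulas can be read off from $1$-shapes. Connectives and quantifiers over $M$ are immediate.

Suppose $n$ works for $\varphi(\vec x,\vec s,t)$. We claim that the numbers $\sh_n(\vec s,t)$, for $t$ a word, are precisely the reducts to $n$-shapes of the $(n+1)$-shapes that extend $\sh_{n+1}(\vec s\,)$ by one sequence. Given the claim, we can replace $\exists t$ by a quantifier over these extensions, so $n+1$ works for $\exists t\,\varphi$.

One inclusion is witnessed by $\sh_{n+1}(\vec s,t)$. For the other, let $\theta$ be such an extension and let $F_i$ contain $\vec s$. Append to $F_i$ the vertices described by $\theta$ that do not occur in $\vec s$. Give them the heights, labels and edges prescribed by $\theta$, and no other edges. Make a new vertex red iff it is red according to $\theta$ \emph{and} its height is less than $n$.

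Conditions D1 and D3 are clear. For D2, we need only consider an edge between a new red vertex and a vertex $v$ of $\vec s$. By D1, the height of $v$ is less than $n+1$. So $\theta$ records the true colour of $v$, and hence $v$ is not red. Thus we have a diagram, and richness provides the desired $t$.
\end{proof}

We call a translation into the language of $\mc H$ \emph{flat} if its domain consists of tuples from $M$. Its parameters may include words.

\begin{lemma}\label{descent}
If a flat translation defines a model of $V$ in every hiding model, then $U_n[P]\rhd V$, for some $n$.
\end{lemma}

\begin{proof}
Take $n$ as in Lemma~\ref{reduction} for all formulas of the translation, including the parameter domain. Replace each formula $\varphi$ by $\varphi^\ast$, and replace the word parameters, if any, by a parameter that ranges over $n$-shapes. The new translation defines the same structures in $\mc M_n$ as the old one in $\mc H$.

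Every countable model of $U_n[P]$ is the $\mc M_n$ of some hiding model. Indeed, the $P_e$ consist of truths, so we can let $X_e$ be the standard cut for $e\geq n$. Now apply the Completeness Theorem.
\end{proof}

\subsection{Collapse}\label{collapse}
Suppose $U[P]\rhd V$. By Lemma~\ref{model}, some translation $K$ defines a model of $V$ in every hiding model. By concatenating words and remembering their lengths, we may assume that the elements have the form $(\vec m,s)$ and the parameters the form $(\vec p,r)$, with single words $s$ and $r$. In the parameter-free case, $r$ is the empty word. Choose $n$ as in Lemma~\ref{reduction} for the domain, the identity and the order of $K$.

We say that $K$ \emph{collapses} at $(\vec p,r)$ if, for elements of its domain,
\[
\sh_n(r,s)=\sh_n(r,t)\quad\text{implies}\quad(\vec m,s)=_K(\vec m,t).
\]
In that case, we can represent the element $(\vec m,s)$ by $(\vec m,\sh_n(r,s))$. Since $\sh_n$ is definable, collapsing is a definable property of the parameters. For the same reason, there is a fixed flat translation $K^\flat$ that is isomorphic to $K$ whenever $K$ collapses.

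\begin{proof}[Proof of Theorem~\ref{hide}]
By Lemma~\ref{descent}, it suffices to show that $K$ always collapses. Suppose $(\vec m,s)$ and $(\vec m,t)$ are in the domain and $\sh_n(r,s)=\sh_n(r,t)$. Let $F_i$ contain $r,s,t$. Append a copy of each vertex of $s$ that is not in $r$. The copies have the same heights, labels and colours as the originals, and the same edges among themselves and with $r$. They have no other edges. This is a diagram, so, by richness, we may take the copies to be in $\mc H$.

Let $u$ be the corresponding copy of $s$. Then $\sh_n(r,u)=\sh_n(r,s)$, so $(\vec m,u)$ is in the domain. Outside $r$, the vertices of $u$ are distinct from, and not adjacent to, those of $s$ and $t$. Hence,
\[
\sh_n(r,s,u)=\sh_n(r,u,s)\quad\text{and}\quad\sh_n(r,t,u)=\sh_n(r,u,t).
\]
By the first equation, $(\vec m,s)<_K(\vec m,u)$ iff $(\vec m,u)<_K(\vec m,s)$. Since the order is linear, $(\vec m,s)=_K(\vec m,u)$. Likewise, $(\vec m,t)=_K(\vec m,u)$.
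\end{proof}

\section{Theories that are not arithmetizable}

We now choose $P$ so that the hidden cuts together are stronger than any finite number of them.

\subsection{Inside a local degree}

\begin{theorem}\label{local}
Suppose $U\prec W$ are sequential and $U\loc W$. Then there is a sequential $C$ with $U\prec C\lhd W$ that interprets the same ordered theories as $U$.
\end{theorem}

\begin{proof}
Since $U\nrhd W$, the theory $U$ is consistent, and hence so is $W$. Thus $T:=\{\con_k(W)\mid k\in\omega\}$ consists of truths. Let
\[
C_e:=W\sqcap(U^\sharp+[\chi_e:T]).
\]
By F3, we have $C_e\rhd W$, and so $U\nrhd C_e$.

Enumerate the axioms of $C_e$ effectively as $\psi_{e,0},\psi_{e,1},\dots$. The $C_e$ have a common signature. Let $\tau_0,\tau_1,\dots$ enumerate its translations into the language of $U$. Let $k(e)$ be the least $k$ such that $U$ does not prove the $\tau_e$-translation of $\psi_{e,k}$. The relation $k\leq k(e)$ is recursively enumerable. Put $\gamma\in T$ into $P_e$ iff the axiom of $C_e$ that corresponds to $\gamma$ is among $\psi_{e,0},\dots,\psi_{e,k(e)}$. The $P_e$ are finite and uniformly recursively enumerable.

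Let $C:=W\sqcap U[P]$. Clearly, $U\lhd C\lhd W$. For each $e$, the sentence $\psi_{e,k(e)}$ is an axiom of $C$, so $\tau_e$ does not interpret $C$ in $U$. Hence $U\prec C$.

Suppose $V$ is ordered and $C\rhd V$. Then $U[P]\rhd V$, and Theorem~\ref{hide} gives $U_n[P]\rhd V$, for some $n$. Since $U\loc W\loc\mho(W)$, the theory $U$ interprets each $\sot+P_e$. By F1 and F2, it proves $P_e$ on a definable cut of $N$. So $U\rhd U_n[P]\rhd V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reflexive}]
If $U$ is not reflexive, apply Theorem~\ref{local} with $W:=\mho(U)$. Conversely, suppose $U$ is reflexive and the sequential theory $C$ interprets the same arithmetical theories. Then $C\rhd\mho(U)\rhd U$. Also $U\loc\mho(C)\rhd C$, and so $U\rhd C$, by F3.
\end{proof}

\subsection{Arbitrary intervals}
We use a Rosser argument of the kind familiar from density proofs; compare \cite{svejdar}. As usual, $S_0\leq S_1$ says that $S_0$ has a witness below which $S_1$ has none.

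\begin{lemma}\label{rosser}
Suppose $U$ is sequential, $A$ is finitely axiomatized and $U\nrhd A$. There is a recursive sequence of true sentences $\pi_n$ such that, with $P_n:=\{\pi_n\}$, we have $U_n[P]\nrhd A\sqcap(\sot+\pi_n)$, for all $n$.
\end{lemma}

\begin{proof}
The theory $U_n[P]$ depends only on $\pi_0,\dots,\pi_{n-1}$. We maintain the invariant $U_n[P]\nrhd A$. Interpretability of a finitely axiomatized theory is $\Sigma_1$. So the Fixed Point Lemma effectively provides $\pi_n$ with $\sot\vdash\pi_n\leftrightarrow\neg\,(S_0\leq S_1)$, where $S_0$ and $S_1$ are $\Sigma_1$-sentences that express, respectively,
\[
U_n[P]\rhd A\sqcap(\sot+\pi_n)\qquad\text{and}\qquad U_{n+1}[P]\rhd A.
\]
Suppose at least one of them is true. If $S_0\leq S_1$, then $\sot+\pi_n$ is inconsistent, so $S_0$ gives $U_n[P]\rhd A$. Otherwise, $S_1$ has the strictly earlier witness, and $\sot\vdash\pi_n$. Reading $J_n$ as $N$, we find $U_n[P]\rhd U_{n+1}[P]\rhd A$. Both cases contradict the invariant. So $S_0$ and $S_1$ are false, $\pi_n$ is true, and the invariant is preserved.
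\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $U\loc W$, we use Theorem~\ref{local}. Otherwise, by F3, there is a finitely axiomatized arithmetical $A\subseteq\mho(W)$ with $U\nrhd A$, and we have $W\rhd A$. Take $P$ from Lemma~\ref{rosser} and put
\[
U':=W\sqcap U[P],\qquad W':=W\sqcap\mho(U').
\]
These theories are sequential, $U\lhd U'\lhd W'\lhd W$, and $U'\loc W'$. By Theorem~\ref{local}, it suffices to show that $U'\nrhd W'$.

Suppose $U'\rhd W'$. Then $U[P]$ interprets the ordered theory $V:=A\sqcap\mho(U')$. So $U_n[P]\rhd V$, for some $n$. Now $\mho(U')\rhd U'\rhd A\sqcap(\sot+\pi_n)$, and therefore $V\rhd A\sqcap(\sot+\pi_n)$. This contradicts the choice of $P$.
\end{proof}

\section{Above $\EA$, order suffices}\label{order}

Theorem~\ref{threshold}(a) is immediate from the following interpolation theorem.

\begin{theorem}\label{interpolation}
Suppose $U$ is sequential and interprets both $\EA$ and an ordered theory $O$ without finite models. Then $U\rhd V\rhd O$, for some arithmetical $V\supseteq\EA$.
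\end{theorem}

We work in an arbitrary model of $U$. Let $L$ be its internal model of $O$. We will define a model $\mc E$ of $\EA$, and a parameter-free translation $\kappa$ that defines a copy of $L$ in $\mc E$. The definitions will not depend on the model of $U$. So we can take $V:=\EA+O^\kappa$.

\subsection{What we fix}
We take the signature of $O$ to be relational. Let $E\subseteq L^q$ be the Cartesian product of the relations $\{(\vec x,y,z)\mid R(\vec x\,)\vee y=z\}$, for $R$ in the signature. Each $R$ is uniformly definable from $E$, and each element of $L$ is a coordinate of a member of $E$. So it suffices to recover $E$.

By Lemma~\ref{gap} and F1, we have an internal model $\mc K$ of $\EA$ with a definable cut $J$ and a number $\ee\notin J$ for which $\tow(3\ee^3)$ exists. In particular, $\ee$ is non-standard. In $\mc K$, we put
\[
a:=\tow(2\ee^3),\qquad n_k:=\tow(\ee^2(\ee+1-k))\quad\text{for }k\leq\ee.
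\]

Let $\Phi$ consist of the arithmetical operations, pairing, $2^x$ and the function $\mu$. Here $\mu(\varphi,p,b)$ is the least $y\leq b$ that satisfies the $\Delta_0$-formula with code $\varphi$ and parameter $p$, or $0$ if there is none. It is elementary, since $\Delta_0$-satisfaction is; see \cite[Chapter V, Section 5]{hp}. The function $\mu$ supplies Skolem terms for bounded quantifiers and for the $\Delta_0$ least number principle. Hence the universal $\Phi$-consequences of $\EA$ axiomatize $\EA$, and they make each $\Delta_0$-formula equivalent to a quantifier-free one.

A \emph{term} will be a $\mc K$-coded term built from $\Phi$, the constant $a$ and a \emph{hole} $\square$. Its \emph{size} is its number of symbols. We write $t(\vec s\,)$ for the value obtained by filling the holes, from left to right, with the entries of $\vec s$. If $t$ has size at most $k\leq\ee$ and the entries are below $a$, this value exists and is at most $\exp^k(a)$.

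\subsection{Free indiscernibles}
A \emph{cell} is a $(q+1)$-tuple $(\vec\imath,w)$ of numbers, coded by iterated pairing. The \emph{pattern} of a sequence of cells consists of the order relations among all entries of their $\vec\imath$-parts, together with the lexicographic order relations among the cells themselves. Order relations include equalities.

We use the Erd\H{o}s--Rado bound \cite{er} in the following weak form. If $x\geq\max(d,4)$ and $n\geq\exp^{3d}(x)$, then each colouring of the increasing $d$-tuples from $[n]$ with at most $x$ colours has a homogeneous set of size $x$. The usual induction on $d$ only involves objects below a fixed iterated exponential of $n$, so it works in $\EA$.

\begin{lemma}\label{ramsey}
In $\mc K$ there are sets $[n_0]^{q+1}=S_0\supseteq S_1\supseteq\dots\supseteq S_{\ee}$ with the following properties.
\begin{enumerate}[i.]
\item $S_k$ is the image of $[n_k]^{q+1}$ under a pattern-preserving map $D_k$.
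\item For terms $t,t'$ of size at most $k$ and sequences $\vec s,\vec s\,'$ from $S_k$, the truth of $t(\vec s\,)\leq t'(\vec s\,')$ depends only on $t$, $t'$ and the pattern of $\vec s\,\vec s\,'$.
\item If $t$ has size at most $k$, $\vec s$ is from $S_k$ and $t(\vec s\,)\in S_k$, then $t(\vec s\,)$ is an entry of $\vec s$.
\item There are a fixed standard $c$ and a fixed parameter-free $\Delta_0$-formula $\sigma$ such that $\sigma(k,S,y)$ holds iff $k\leq\ee$, $S=S_k$ and $y=\exp^{k+c}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0$ be the identity and suppose $D_k$ is given, with $k<\ee$. Put $d:=2(q+1)\ee$. An inequality between terms of size at most $k+1$ has at most $2\ee$ holes. Colour each increasing $d$-tuple from $[n_k]$ with the list of truth values of all such inequalities, where the holes are filled, in all possible ways, with $D_k$-images of cells formed from the tuple. There are at most $2^{2^{\ee^2}}\leq n_{\ee}$ colours. Since $3d+1\leq\ee^2$, there is a homogeneous set of size $2^{n_{k+1}}$. Take the least one, and remove its last $d$ elements to obtain $H$. Padding with the removed elements, we see:
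\begin{itemize}
\item[$(\ast)$] for $D_k$-images of cells with entries in $H$, the truth of such an inequality depends only on the order relations among the entries.
\end{itemize}

Let $g$ enumerate the first $n_{k+1}$ elements of $H$ in increasing order. Let $h$ map $[n_{k+1}]^{q+1}$, in lexicographic order, to every second one of the following elements of $H$. There is enough room for each value of $h$ to have a successor in $H$, and this successor is not a value. We define
\[
D_{k+1}(\vec\imath,w):=D_k(g(\vec\imath\,),h(\vec\imath,w)),
\]
where $g$ acts on each coordinate. This map preserves patterns. The pattern of a sequence of arguments determines all order relations among the corresponding values of $g$ and $h$. So $(\ast)$ gives (ii).

For (iii), suppose $t(\vec s\,)=D_{k+1}(\vec\imath,w)$, where the right-hand side is not an entry of $\vec s$. Write all these cells as $D_k$-images. The entry $h(\vec\imath,w)$ then occurs just once. Replacing it by its successor in $H$ preserves all order relations. By $(\ast)$, the equation remains true. But its left-hand side is unchanged, and its right-hand side has changed, since $D_k$ is injective. This is a contradiction.

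The first $k$ stages only evaluate terms of size at most $k$. Hence they form an elementary function of $\ee$, $k$ and $\exp^k(a)$. This justifies the recursion in $\mc K$. It also shows that, for a suitable standard $c$, the whole computation of $S_k$ is coded below $\exp^{k+c}(a)$. The definitions of $\ee$ and $a$ can be checked below the same bound. This gives (iv).
\end{proof}

\subsection{The model}
By sequentiality and F2, after shortening $J$, we have a class of sequences $\vec u$ of members of $E$, with lengths in $J$, that contains the empty sequence and all singletons and is closed under concatenation. We shorten $J$ twice more. First we arrange that the comparisons of any $y\in L$ with the coordinates in any $\vec u$ are coded in $\mc K$. Then we arrange that the comparisons among the coordinates in any $\vec u$ are coded in $\mc K$. In both cases, the $l$ for which this always holds of the first $l$ entries are closed under successor, so F1 applies.

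A $\mc K$-sequence $\vec s$ from $S_{\ee}$ \emph{realizes} $\vec u$ if it has the same length, the first $q$ coordinates of its cells stand in the same order relations as the coordinates in $\vec u$, and $s_i=s_j$ iff $u_i=u_j$. Realizations exist: replace the coordinates in $\vec u$ by their ranks, add $0$ as a last coordinate, and apply $D_{\ee}$. Any two realizations have the same pattern.

The elements of $\mc E$ are the pairs $(t,\vec u\,)$, where the size of $t$ is in $J$ and $\vec u$ has one entry for each hole of $t$. The operations of $\Phi$ act by forming terms and concatenating sequences. We put
\[
(t,\vec u\,)\leq(t',\vec u\,')\quad\text{iff}\quad t(\vec s\,)\leq t'(\vec s\,'),\text{ where $\vec s\,\vec s\,'$ realizes $\vec u\,\vec u\,'$}.
\]
By (ii), the choice of realization is immaterial. Identity is $\leq$ in both directions.

Consider standardly many elements $(t_i,\vec u_i)$, and choose $\vec s_i$ whose concatenation realizes that of the $\vec u_i$. Every standardly finite concatenation of the $\vec s_i$, possibly with repetitions, realizes the corresponding concatenation of the $\vec u_i$. This gives us \emph{transfer}: the $(t_i,\vec u_i)$ satisfy the same quantifier-free $\Phi$-formulas in $\mc E$ as the $t_i(\vec s_i)$ do in $\mc K$. So our identity is a congruence, and $\mc E$ satisfies the universal $\Phi$-theory of $\mc K$. Hence $\mc E\models\EA$, and transfer extends to $\Delta_0$-formulas.

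Let $G(z)$ be the formula $\forall k,S,y\,(\sigma(k,S,y)\to z\in S)$.

\begin{lemma}\label{generators}
In $\mc E$, the formula $G$ defines the set of all $(\square,u)$ with $u\in E$.
\end{lemma}

\begin{proof}
Suppose $z=(\square,u)$ and $\mc E\models\sigma(k,S,y)$. Transfer sends $z$ to a member of $S_{\ee}$, and $S$ to one of the sets $S_{k'}$. So $\mc E\models z\in S$.

Conversely, suppose $z=(t,\vec u\,)$ satisfies $G$, and let $k\in J$ be the size of $t$. The numbers $k$ and $\exp^{k+c}(a)$ are values of terms without holes, of size linear in $k$. By (iv) and an application of $\mu$, so is $S_k$. These terms are elements of $\mc E$, and, by transfer, they satisfy $\sigma$ there. Using $G(z)$ and transfer again, we get $t(\vec s\,)\in S_k$, where $\vec s$ realizes $\vec u$. By (iii), we have $t(\vec s\,)=s_i$, for some $i$. Since $\vec s\,s_i$ realizes $\vec u\,u_i$, we conclude that $z=(\square,u_i)$.
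\end{proof}

\begin{proof}[Proof of Theorem~\ref{interpolation}]
Let $u,u'\in E$ and $i,j<q$. By transfer, coordinate $i$ of the cell $(\square,u)$ equals coordinate $j$ of the cell $(\square,u')$ iff coordinate $i$ of $u$ equals coordinate $j$ of $u'$. By Lemma~\ref{generators}, the relation $\{\vec\imath\mid\exists w\;G((\vec\imath,w))\}$ of $\mc E$, taken on its field, is therefore isomorphic to $(L,E)$. This provides $\kappa$.
\end{proof}

\section{Why $\EA$?}\label{why}

Section~\ref{order} used towers of exponentials to obtain indiscernibles. Here we go in the other direction and extract towers from indiscernibles. Let $U^<[P]$ be $U[P]$ plus the statement that a new relation linearly orders the whole domain.

\begin{theorem}\label{hideordered}
Suppose $U$ is ordered and sequential, $V$ is arithmetical, and $U^<[P]\rhd V$. Then $U_n[P]\rhd V\sqcap\EA$, for some $n$.
\end{theorem}

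\begin{proof}
We repeat Section~\ref{hiding} with diagrams that also carry a coded linear order of their vertices. The order is added to $\mc H$ and recorded in shapes. In the construction of the chain and in Lemma~\ref{reduction}, we append vertices whose order is prescribed only among themselves and relative to a coded set $Z$ of old vertices. Within each interval determined by $Z$, we put the new vertices above the old ones. With this addition, Lemmas~\ref{model}--\ref{descent} keep their proofs. Words can be ordered by length and then lexicographically. As $U$ is ordered, Lemma~\ref{model} now gives a model of $U^<[P]$.

Take $K$ and $n$ as in Subsection~\ref{collapse}. Fix a hiding model and parameters $(\vec p,r)$, and let $\mc K\models V$ be the resulting structure. By F2, applied on the sequential domain of Lemma~\ref{model}, we can identify a definable cut $J$ of $\mc N$ with a cut of $\mc K$. We shorten $J$ so that each $l\in J$ has the following two properties.
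\begin{itemize}
\item $2^l$ exists in $\mc N$.
\item Whenever a word consists of $l$ blocks $b_i$ of equal length, with all $(\vec m,b_i)$ in the domain of $K$, the sequence of these elements is coded in $\mc K$.
\end{itemize}
Both properties are preserved under successor, so the definition of $J$ can be taken to depend only on $K$.

We claim that, \emph{if $K$ does not collapse, then $\tow(l)$ exists in $\mc K$ for all $l\in J$.} Suppose $(\vec m,s)\neq_K(\vec m,t)$, while $\sh_n(r,s)=\sh_n(r,t)$. Let $1\leq l\in J$. As in the proof of Theorem~\ref{hide}, append copies $u_0,\dots,u_l$ of $s$ over $r$, with no edges between the new vertices of different copies. Within each interval determined by $r$, put the new vertices above the old ones. Order them there first by the index of their copy, and then as in $s$. Since $2^l$ exists, this diagram is coded. By richness, we may assume that $u_0\cdots u_l$ is a word.

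Let $x_i$ be the element $(\vec m,u_i)$ of $\mc K$. For $i<l$, we have
\[
\sh_n(r,s,u_0)=\sh_n(r,t,u_0)=\sh_n(r,u_i,u_{i+1}).
\]
So $x_i=x_{i+1}$ would give $(\vec m,s)=_K x_0=_K(\vec m,t)$. Hence, adjacent entries of the $\mc K$-coded sequence $x_0,\dots,x_l$ are distinct. Moreover, for every $k\in\omega$,
\[
(\dag)\qquad\sh_k(r,u_0\cdots u_{l-1})=\sh_k(r,u_1\cdots u_l).
\]

For $x\neq y$, let ${\sf cv}(x,y):=2j+{\sf bit}(j,x)$, where $j$ is the first position at which the bits of $x$ and $y$ differ. Then ${\sf cv}(x,y)<2\,|\max(x,y)|$. If $x\neq y$ and $y\neq z$, then ${\sf cv}(x,y)\neq{\sf cv}(y,z)$. A \emph{round} shortens a sequence by one, by applying {\sf cv} to all adjacent pairs. Let $f$ be the p-time function that performs rounds until one number is left.

In $\mc K$, performing $l-1$ rounds on $x_0,\dots,x_l$ gives two distinct numbers, namely $f(x_0,\dots,x_{l-1})$ and $f(x_1,\dots,x_l)$. If one of them were standard, a formula with parameters $\vec p$, $r$, $\vec m$ and the length of $s$ would distinguish the two words in $(\dag)$. This contradicts Lemma~\ref{reduction}. So both are non-standard, and hence at least $8$.

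If the maximum after a round is at least $8y$, where $y\geq1$, then the maximum before it is at least $2^{4y}\geq8\cdot2^y$. We go back through the rounds, using length induction in $\sot$, and find that $\tow(l-1)$ exists in $\mc K$. Since $J$ is closed under successor, the claim follows.

Thus, if $K$ does not collapse, the numbers of $\mc K$ below some $\tow(l)$ with $l\in J$ form a cut closed under exponentiation. This is a model of $\EA$. By F4, F2 and F1, some definable cut of $\mc N$ then satisfies $\con_k(\EA)$, where $k$ is fixed so that $\sot+\con_k(\EA)$ interprets $\EA$. So a fixed \emph{flat} translation defines a model of $\EA$ whenever $K$ does not collapse. Combining it by cases with $K^\flat$, we get a flat translation that defines a model of $V\sqcap\EA$ in every hiding model. Now apply Lemma~\ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(b)]
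Take $P$ from Lemma~\ref{rosser} with $A:=\EA$. The theory $U^<[P]$ is ordered and sequential, and it interprets $U$. Suppose $U^<[P]\bowtie V$, where $V$ is arithmetical. Then $V$ interprets each $\sot+\pi_n$. By Theorem~\ref{hideordered}, for some $n$,
\[
U_n[P]\rhd V\sqcap\EA\rhd(\sot+\pi_n)\sqcap\EA.
\]
This contradicts the choice of $P$.
\end{proof}

\section{The Tarski biconditionals}

The theory $\mathfrak T(A)$ adds to $A$ a predicate {\sf T} and the axioms ${\sf T}(\ulcorner\varphi\urcorner)\leftrightarrow\varphi$, for all $A$-sentences $\varphi$. We use two results of \cite[Sections 3 and 5]{enayat} about sequential $A$. The degree of $\mathfrak T(A)$ depends only on the degree of $A$, and not on the choice of numerals. Moreover, $\mho(A)\rhd\mathfrak T(A)$.

Since $A$ need not interpret $\EA$, we cannot use Section~\ref{order}. Instead, we store the truth predicate in the place where a cut ends.

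\begin{proof}[Proof of Theorem~\ref{tarski}]
Take $B:=\sot+\con_k(A)$ with $B\bowtie A$. The theory $B$ is consistent and is inherited by cuts. Apply Lemma~\ref{gap} to $B$ and a cut $I_0$ on which $\exp^5$ is defined. We obtain $B'$, $I$ and $\ee$. Since $B'\bowtie B$, it suffices to find an arithmetical $V$ with $\mathfrak T(B')\rhd V\rhd\mathfrak T(B)$.

Let $\Lambda$ be the class of all numbers $\|x\|$. The translation $\kappa$ has the domain $\{i\mid\forall y\in\Lambda\;\,iy\in\Lambda\}$, with the inherited operations. It translates ${\sf T}(i)$ as: `the class $\{\|y\|\mid y\in\Lambda\}$ has a maximum $c+1$, and bit $i$ of $c$ is $1$'. With $\con(B)$ the ordinary consistency statement, we put
\[
V:=\sot+\{\con(B)\vee\psi^\kappa\mid\psi\text{ is an axiom of }\mathfrak T(B)\}.
\]
Since $\sot+\con(B)$ extends $\mho(B)$, we have $V\rhd\mathfrak T(B)$, by cases.

Now consider a model of $\mathfrak T(B')$. We define a model of $V$ in it, uniformly. Let ${\sf T}'(i)$ say that {\sf T} holds of the relativization to $I$ of the sentence with code $i$. Then $(I,{\sf T}')\models\mathfrak T(B)$. By F1, there is a definable cut $J$ such that, for $l\in J$, the set $\{i<l\mid{\sf T}'(i)\}$ is given by the bits of a number $c_l<2^l$. If $J\models\con(B)$, then $J$ is our model of $V$.

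Otherwise, let $l$ be the minimum of $\ee$ and the least length of a proof of a contradiction from $B$. Then $l\in J$. Since $B$ is consistent, $l$ is non-standard. We put
\[
c:=2^{\ee}+c_l,\qquad b:=2^{2^c},\qquad Z:=\{x\mid\|x\|\leq bi\text{ for some }i\in I\}.
\]
All numbers up to $\exp^2(b\ee)\leq\exp^5(\ee+1)$ exist, since $\ee\in I_0$. The class $Z$ is a cut, since $\|x\mathbin{\#}y\|\leq\|x\|+\|y\|+1$. Inside $Z$, the class $\Lambda$ is $\{y\mid y\leq bi\text{ for some }i\in I\}$.

We compute $\kappa$ in $Z$. If $i\in I$, then $\Lambda$ is closed under multiplication by $i$. If $i\notin I$, then $b\in\Lambda$ and $ib\notin\Lambda$. So the domain of $\kappa$ is $I$. For $b\leq y\leq b\ee$, we have $2^c<|y|\leq2^c+|\ee|<2^{c+1}$, and hence $\|y\|=c+1$. So $\kappa$ reads {\sf T} from the bits of $c$. These agree with ${\sf T}'$ on all standard numbers. Hence $\kappa$ defines a model of $\mathfrak T(B)$ in $Z$, and $Z\models V$.
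\end{proof}

\appendix
\section{Questions}
By Theorem~\ref{threshold}(a), both questions below have a positive answer for theories that interpret $\EA$.
\begin{enumerate}[q1.]
\item Is every extension of $\sot$ with new predicates arithmetizable?
\item Is $\mathfrak T(U)$ arithmetizable for every arithmetical $U$?
\end{enumerate}

\end{document}
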